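\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz equivalences for Sturmian spectra]{On measures and Lipschitz equivalences for Sturmian spectra}
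\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the metric geometry of the spectra of Sturmian Hamiltonians at arbitrary coupling. Damanik and Gorodetski conjectured that a frequency and its image under the Gauss map always give $C^1$-diffeomorphic spectra. We show that this fails for every coupling and almost every frequency. In fact, for almost every $\alpha$, the spectrum with coupling $\lambda$ and frequency $\alpha$ is bi-Lipschitz equivalent to another Sturmian spectrum only if the latter has coupling $\lambda$ and frequency $\alpha$ or $1-\alpha$. The reason is that every power quasisymmetric map between pieces of two such spectra preserves the density of states, up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
The basic models of one-dimensional quasicrystals are the \emph{Sturmian Hamiltonians}. These are the operators on $\ell^2(\Z)$ given by
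\[
(H_{\lambda,\alpha,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)\,\psi(n).
\]
They depend on three parameters:
\begin{itemize}
\item the \emph{coupling} $\lambda>0$;
\item the \emph{frequency} $\alpha=[a_1,a_2,\ldots]$, an irrational number in $(0,1)$;
\item the \emph{phase} $\theta\in[0,1)$.
\end{itemize}
The spectrum $\Sigma_{\lambda,\alpha}$ does not depend on $\theta$, and it is a Cantor set of zero Lebesgue measure \cite{BIST}. It is the support of the \emph{density of states measure} $\nu_{\lambda,\alpha}$, the average over $\theta$ of the spectral measures of the vector $\delta_0$.

The spectrum is studied through a renormalization scheme driven by the continued fraction of $\alpha$. Let $q_{-1}=0$, $q_0=1$ and $q_{k+1}=a_{k+1}q_k+q_{k-1}$. At level $k$ one approximates the potential by a $q_k$-periodic one, and one step of the scheme replaces $\alpha$ by its image $G(\alpha)=[a_2,a_3,\ldots]$ under the Gauss map. It is thus natural to expect that the fine geometry of $\Sigma_{\lambda,\alpha}$ depends only on the tail of the continued fraction. Damanik and Gorodetski gave this expectation the following form, see \cite[Conjecture~6.4]{DG}.

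\begin{conjecture}
For every $\lambda>0$ and every irrational $\alpha\in(0,1)$, some $C^1$ diffeomorphism from a neighborhood of $\Sigma_{\lambda,\alpha}$ onto a neighborhood of $\Sigma_{\lambda,G(\alpha)}$ maps the first spectrum onto the second.
\end{conjecture}

The goal of this article is to decide this conjecture and, for typical $\alpha$, to determine which Sturmian spectra are equivalent to $\Sigma_{\lambda,\alpha}$.

Earlier work compares spectra through their dimensions. For the golden mean, a detailed picture at all couplings is given by Damanik, Gorodetski and Yessen \cite{DGY}. For general frequencies and $\lambda\ge24$, Liu, Qu and Wen \cite{LQW} expressed the Hausdorff and upper box dimensions in terms of the band coverings of Raymond \cite{Ray}. From this, Damanik and Gorodetski \cite{DG} deduced that both dimensions are invariant under $G$, and hence almost surely constant. They pointed out that the conjecture above would remove the restriction on $\lambda$. Cao and Qu \cite{CQ} proved, again for $\lambda\ge 24$, that the two dimensions almost surely agree, and that the density of states is exact-dimensional with a constant dimension. All these results are consistent with the conjecture. For all couplings, Band, Beckus and Loewy \cite{BBL} showed that every gap allowed by gap labelling is open. We are not aware of a previous proof or disproof of the conjecture at any coupling.

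We say that $\alpha$ has \emph{isolated peaks}, and we write $\alpha\in\fF$, if for every $K\ge1$ there is $k\ge0$ such that
\begin{equation}\label{eq:peak}
a_{j+1}\le a_{k+1}/K\qquad\text{for all } j\ge0 \text{ with } j\ne k\text{ and } q_j\le q_{k+1}^K.
\end{equation}
The set $\fF$ has full Lebesgue measure and is residual (Lemma~\ref{lem:peaks}). Its elements have unbounded partial quotients, so they are not quadratic. Our main result shows that, for these frequencies, the spectrum as a metric space remembers both parameters.

\begin{theorem}\label{thm:main}
Let $\alpha\in\fF$, let $\beta\in(0,1)$ be any irrational number, and let $\lambda,\lambda'>0$. There is a bi-Lipschitz homeomorphism from $\Sigma_{\lambda,\alpha}$ onto $\Sigma_{\lambda',\beta}$ if and only if $\lambda'=\lambda$ and $\beta\in\{\alpha,1-\alpha\}$.
\end{theorem}

The homeomorphism is not assumed to be monotone. A $C^1$ diffeomorphism is bi-Lipschitz on compact sets, and $G(\alpha)\in\{\alpha,1-\alpha\}$ forces $\alpha$ to be quadratic. This gives the following.

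\begin{corollary}
For every $\lambda>0$ and every $\alpha\in\fF$, the spectra $\Sigma_{\lambda,\alpha}$ and $\Sigma_{\lambda,G(\alpha)}$ are not diffeomorphic. Thus the conjecture of Damanik and Gorodetski is false at every coupling, for almost every frequency.
\end{corollary}

Theorem~\ref{thm:main} comes from a local statement about a wider class of maps. A homeomorphism $f$ between subsets of $\R$ is \emph{power quasisymmetric} if there are $\Lambda_0\ge1$ and $\kappa\in(0,1]$ such that, for all distinct $x,y,z$,
\begin{equation}\label{eq:qs}
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\Lambda_0\max\{t^{\kappa},t^{1/\kappa}\},\qquad\text{where } t=\frac{|x-y|}{|x-z|}.
\end{equation}
This class is closed under inversion. It contains the bi-Lipschitz maps and the restrictions of quasiconformal maps of the plane, see \cite[Chapters~10 and~11]{Hei}.

\begin{theorem}\label{thm:local}
Let $\alpha\in\fF$, let $\beta\in(0,1)$ be any irrational number, and let $\lambda,\lambda'>0$. Let $U\subset\Sigma_{\lambda,\alpha}$ and $U'\subset\Sigma_{\lambda',\beta}$ be non-empty clopen subsets, and let $f:U\to U'$ be a power quasisymmetric homeomorphism. Put $\tau=\nu_{\lambda,\alpha}(U)/\nu_{\lambda',\beta}(U')$. Then
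\begin{enumerate}
\item $\nu_{\lambda,\alpha}(A)=\tau\,\nu_{\lambda',\beta}(f(A))$ for every Borel set $A\subset U$;
\item $\Z+\alpha\Z=\tau(\Z+\beta\Z)$, and in particular the continued fractions of $\alpha$ and $\beta$ have a common tail;
\item if $f$ is bi-Lipschitz, then $\lambda'=\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta=G(\alpha)$ we have $\Z+\alpha\Z=\alpha(\Z+\beta\Z)$. Since $\alpha$ is not quadratic, part (2) gives $\tau=\alpha$. So an equivalence between pieces of the two spectra never covers more than a fraction $\alpha$ of the density of states of $\Sigma_{\lambda,\alpha}$. This obstruction is invisible to dimensions. We make no claim about the existence of such local equivalences, nor about frequencies outside $\fF$, such as those of bounded type.
\end{remark}

The method is adapted from the work of Berk, Fr\k{a}czek, Kotlewski and Trujillo \cite{BFKT} on affine interval exchanges. They write the \emph{information content} of a dynamical partition, that is, minus the logarithm of the length of an atom, as a sum of weights along the renormalization orbit. The mean weight governs the typical atom, and the extreme weights govern the regularity of the conjugacy. Here the atoms are the bands of the periodic approximations, and the density of states takes the place of the invariant measure. The weights are now unbounded. An extreme weight creates a very isolated piece of the spectrum, which $f$ cannot destroy. A bound on the mean weight shows that most of these pieces lie at scales where their level can be recognized. Counting them recovers the density of states.

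Some ingredients have precedents. The thin bands behind the isolated pieces appear at large coupling in \cite{Ray,LQW}, and the defect eigenvalues to which they shrink are studied in \cite{BIT,BBT}. Koebe's theorem was applied to trace polynomials in \cite{DT,DGY}. For self-similar Cantor sets, the principle that a Lipschitz equivalence must preserve a natural measure on some piece goes back to Cooper and Pignataro \cite{CP}.

\subsection{The structure and outline of the article}
Section~\ref{sec:prelim} collects known facts and defines clusters, the metric objects that we count. In Section~\ref{sec:proofs}, we state three propositions on clusters and deduce both theorems from them. Section~\ref{sec:bands} gives distortion bounds for bands, valid for all couplings and all frequencies. The three propositions are proved in Sections~\ref{sec:thin} and~\ref{sec:info}. Appendix~\ref{sec:app} deals with the set $\fF$.

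\section{Preliminaries}\label{sec:prelim}
We write $\Sigma=\Sigma_{\lambda,\alpha}$ and $\nu=\nu_{\lambda,\alpha}$, and we put
\[
h=\operatorname{arcsinh}(\lambda/2),\qquad r=2\cosh h=\sqrt{4+\lambda^2}.
\]
The frequency is an arbitrary irrational number unless we say otherwise. The letters $c$ and $C$ denote positive constants that depend only on $\lambda$ and may change from line to line. The same holds for the constants implicit in $\asymp$.

\subsection{Transfer matrices and periodic approximations}
For $v\in\{0,\lambda\}$ and $k\ge0$, let
\[
A_v(E)=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix},\quad M_{-1}=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\quad M_0=A_0,\quad M_{k+1}=M_{k-1}M_k^{a_{k+1}}.
\]
Since $M_{-1}M_0=A_\lambda$, each $M_k$ with $k\ge0$ is a product of $q_k$ matrices $A_v$. Put
\[
x_k=\tr M_k,\qquad y_{k,j}=\tr(M_{k-1}M_k^j),\qquad p_k=(x_k,y_{k,0},y_{k,1}).
\]
Then $y_{k,0}=x_{k-1}$, and the Cayley--Hamilton theorem gives
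\begin{equation}\label{eq:rec}
y_{k,j+1}=x_ky_{k,j}-y_{k,j-1},\qquad p_{k+1}=(y_{k,a_{k+1}},\,x_k,\,y_{k,a_{k+1}+1}).
\end{equation}
The commutator of $M_k$ and $M_{k-1}$ has trace $2+\lambda^2$ for all $k\geq0$. Equivalently,
\begin{equation}\label{eq:fricke}
x_k^2+y_{k,0}^2+y_{k,1}^2-x_ky_{k,0}y_{k,1}=4+\lambda^2 .
\end{equation}
In particular, $M_k$ and $M_{k-1}$ have no common eigenvector, and so $M_k\ne\pm I$.

Let $\sigma_k=\{E\in\R\mid |x_k(E)|\le2\}$, so that $\sigma_{-1}=\R$. For $k\ge0$ we use the following facts from Floquet theory, see \cite{DF}. The polynomial $x_k$ is monic of degree $q_k$, and its zeros are real and simple. Between two consecutive zeros lies exactly one critical point, at which $|x_k|\ge2$. The set $\sigma_k\subset[-2,2+\lambda]$ is a union of $q_k$ intervals, called \emph{bands}, each mapped by $x_k$ monotonically onto $[-2,2]$. The components of $\R\setminus\sigma_k$ are called \emph{gaps}. By \cite{BIST}, for every $\lambda>0$,
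\begin{equation}\label{eq:nested}
\sigma_{k+1}\cup\sigma_{k+2}\subset\sigma_k\cup\sigma_{k+1}\quad(k\ge-1),\qquad \Sigma=\bigcap_{k\ge0}(\sigma_k\cup\sigma_{k+1}).
\end{equation}
The next lemma is also essentially in \cite{BIST}.

\begin{lemma}\label{lem:bounded}
There is $C_0=C_0(\lambda)$ such that the coordinates of $p_k(E)$ are bounded by $C_0$ whenever $E\in\sigma_n$ and $0\le k\le n$. In particular, $|x_k|\le C_0$ on $\Sigma$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that $|x_k(E)|>2$. Then $k<n$, and \eqref{eq:nested} gives $|y_{k,0}|\le2$ and $|y_{k,a_{k+1}}|\le2$. By \eqref{eq:rec}, the sequence $j\mapsto|y_{k,j}|$ is convex, so $|y_{k,1}|\le2$. Now \eqref{eq:fricke} yields $x_k^2\le4+\lambda^2+4|x_k|$. Thus $x_k$ is bounded for all $k\le n$. The bound on $y_{k,1}$ follows from \eqref{eq:fricke}.
\end{proof}

\subsection{The density of states}
The normalized counting measures of the zeros of $x_k$ converge weakly to $\nu$. The function
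\[
L(z)=\int\log|z-E|\,d\nu(E)
\]
is the Lyapunov exponent, by the Thouless formula. So it is non-negative, subharmonic on $\C$ and harmonic off $\Sigma$, see \cite{DF}. From $L\ge0$ we get $\diam\Sigma\ge1$. Let $\cN(E)=\nu((-\infty,E])$, a continuous function.

\begin{theorem}[\cite{BBL}]\label{thm:labels}
For all $\lambda>0$ and all irrational $\alpha\in(0,1)$, the set of values of $\cN$ on $\R\setminus\Sigma$ is $(\Z+\alpha\Z)\cap[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:labels}
If $U\subset\Sigma$ is non-empty and clopen, then the measures $\nu(A)$ of the clopen sets $A\subset U$ generate the group $\Z+\alpha\Z$.
\end{corollary}

\begin{proof}
A clopen set is a finite disjoint union of sets $\Sigma\cap J$, where $J$ is an interval with endpoints outside $\Sigma$. Hence its measure lies in $\Z+\alpha\Z$. Choose such a $J$ with $\emptyset\ne\Sigma\cap J\subset U$. By Theorem~\ref{thm:labels}, every positive element of $\Z+\alpha\Z$ smaller than $\nu(J)$ is the measure of a clopen subset of $\Sigma\cap J$. These elements generate the dense group $\Z+\alpha\Z$.
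\end{proof}

\subsection{Clusters}
A \emph{cluster} is a non-empty proper clopen subset $\cC$ of $\Sigma$. Its \emph{radius} and its \emph{modulus} are
\[
R(\cC)=\dist(\cC,\Sigma\setminus\cC),\qquad \md\cC=\log\frac{R(\cC)}{\diam\cC}.
\]

\begin{lemma}\label{lem:qs}
Let $f:U\to U'$ be a power quasisymmetric homeomorphism between clopen subsets of two spectra. There is $\Lambda\ge1$ such that, for every cluster $\cC\subsetneq U$ with $\md\cC\ge0$,
\[
R(f(\cC))\ge R(\cC)^{\Lambda}/\Lambda,\qquad \md f(\cC)\ge(\md\cC)/\Lambda-\Lambda .
\]
If $f$ is bi-Lipschitz, we may also require that $|\md f(\cC)-\md\cC|\le\Lambda$.
\end{lemma}

\begin{proof}
The set $U$ is at positive distance from the rest of the spectrum. So $\dist(\cC,U\setminus\cC)/R(\cC)$ lies between $1$ and a constant, and likewise in $U'$. We may therefore measure radii inside $U$ and $U'$, and the last claim becomes clear. Fixing $z$ far from $x$ in \eqref{eq:qs} for $f^{-1}$ shows that $f^{-1}$ is H\"older continuous. This gives the first inequality. Next, choose $x\in\cC$ and $z\in U\setminus\cC$ with $|f(x)-f(z)|=R(f(\cC))$. By \eqref{eq:qs}, every $y\in\cC$ satisfies
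\[
|f(x)-f(y)|\le\Lambda_0e^{-\kappa\md\cC}R(f(\cC)).
\]
This gives the second inequality.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:local}}\label{sec:proofs}
The following three propositions hold for every $\lambda>0$ and every irrational $\alpha$. The first says that a large partial quotient creates clusters of large modulus, which we call \emph{thin clusters}.

\begin{proposition}\label{prop:thin}
There is $a_*=a_*(\lambda)$ with the following property. For every $k\ge0$ with $a_{k+1}\ge a_*$ there is a family $\cT_k$ of clusters, each contained in a gap of $\sigma_k$. Every bounded gap contains exactly one of them, and each of the two unbounded gaps contains at most one. Every $\cC\in\cT_k$ satisfies
\[
\diam\cC\le C/q_{k+1},\qquad \md\cC\ge ha_{k+1}-\log a_{k+1}-C\ge ha_{k+1}/2 .
\]
\end{proposition}

\begin{proposition}\label{prop:mean}
Let $a_{k+1}\ge a_*$ and $0<\varepsilon<1$. Then all but at most $\varepsilon q_k+2$ of the clusters $\cC\in\cT_k$ satisfy $R(\cC)\ge(2q_k)^{-C/\varepsilon}$.
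\end{proposition}

\begin{proposition}\label{prop:class}
Put $a_0=1$. For every cluster $\cC$ there is $k\ge0$ such that $q_{k-1}\le C/R(\cC)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\md\cC\le C\log(2a_ka_{k+1})$;
\item[(b)] $a_{k+1}\ge a_*$, $\cC\in\cT_k$ and $\md\cC\le ha_{k+1}+C\log(2a_ka_{k+1})$.
\end{enumerate}
\end{proposition}

They are proved in Sections~\ref{sec:thin} and~\ref{sec:info}. Note that the clusters of $\cT_k$ interlace with the zeros of $x_k$. Hence, for any choice of points $E_\cC\in\cC$,
\begin{equation}\label{eq:equi}
\frac1{q_k}\sum_{\cC\in\cT_k}\delta_{E_\cC}\to\nu\qquad\text{as }k\to\infty\text{ along indices with }a_{k+1}\ge a_* .
\end{equation}
Let $U\subset\Sigma$ be non-empty and clopen. For large $k$, a cluster of $\cT_k$ that meets $U$ is a proper subset of $U$, because its diameter is small. By \eqref{eq:equi}, there are $(\nu(U)+o(1))q_k$ such clusters.

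\begin{proof}[Proof of Theorem~\ref{thm:local}]
Objects attached to $(\lambda',\beta)$ carry a prime, and $\beta=[b_1,b_2,\ldots]$ with $b_0=1$. Let $K\to\infty$ through the integers, and let $k=k(K)$ satisfy \eqref{eq:peak}. Write
\[
a=a_{k+1},\qquad Q=q_{k+1}.
\]
Taking $j=k+1$ in \eqref{eq:peak} shows that $a\ge K$. Thus $a\to\infty$ and $k\to\infty$, and also $a\le Q$. All asymptotic notation refers to this limit. The positive numbers $t,t_i,c_i$ below do not depend on $K$.

\smallskip\noindent\textbf{Step 1.} \emph{Fix $t$. Uniformly over the clusters $\cC$ of $\Sigma$ with $R(\cC)\ge Q^{-t}$, either $\md\cC\le o(a)$, or $\cC\in\cT_k$ and $\md\cC\le(h+o(1))a$.}

Let $j$ be the index given by Proposition~\ref{prop:class}, so that $q_{j-1}\le CQ^t$. For large $K$, condition \eqref{eq:peak} gives $a_j\le a$. Hence $q_j=O(Q^{t+1})$, and \eqref{eq:peak} applies to $j$ as well. Therefore $\log(2a_ja_{j+1})=o(a)$, and $a_{j+1}\le a/K$ unless $j=k$. The claim follows.

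\smallskip\noindent\textbf{Step 2.} \emph{Fix $t$. Then $b_{j+1}=O(a)$ uniformly over all $j$ with $q_j'\le Q^t$.}

We may assume that $b_{j+1}\ge a_*'$ and that $j$ exceeds any given constant. Apply Proposition~\ref{prop:mean} with $\varepsilon=\nu'(U')/2$. We find $\cC'\in\cT_j'$ with $\cC'\subsetneq U'$ and $R(\cC')\ge Q^{-t_0}$. By Lemma~\ref{lem:qs}, the cluster $f^{-1}(\cC')$ has radius at least a fixed power of $1/Q$, and modulus at least $h'b_{j+1}/(2\Lambda)-\Lambda$. By Step~1, this modulus is at most $(h+1)a$ for large $K$.

\smallskip\noindent\textbf{Step 3: matching thin clusters.}
Fix $0<\varepsilon<\frac14\min\{\nu(U),\nu'(U')\}$. Let $\cU$ be the set of clusters of $\cT_k$ contained in $U$. By Proposition~\ref{prop:mean}, all but at most $\varepsilon q_k+2$ of them have radius at least $Q^{-t_1}$. Let $\cC$ be one of these. By Lemma~\ref{lem:qs},
\begin{equation}\label{eq:image}
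R(f(\cC))\ge Q^{-t_2},\qquad\md f(\cC)\ge c_1a .
\end{equation}
Let $j$ be the index that Proposition~\ref{prop:class} assigns to $f(\cC)$. Then $q'_{j-1}=O(Q^{t_2})$, so $b_j=O(a)$ by Step~2. Hence $q_j'\le Q^{t_3}$, and Step~2 gives $b_{j+1}=O(a)$. Thus $\log(2b_jb_{j+1})=o(a)$, which excludes alternative (a). We conclude that $f(\cC)\in\cT_j'$ for some $j$ in the finite set
\[
\mathcal J=\{j\mid q_j'\le Q^{t_3},\ b_{j+1}\ge c_2a\}.
\]
Let $l=\max\mathcal J$. Then $l\to\infty$, since $b_{l+1}\to\infty$. The other levels in $\mathcal J$ carry few clusters:
\[
\sum_{j\in\mathcal J,\ j<l}\#\cT_j'\le\sum_{j\in\mathcal J,\ j<l}2q_j'\le\frac{2}{c_2a}\sum_{j<l}q_{j+1}'\le\frac{8q_l'}{c_2a}=o(q_l').
\]
Let $\cU'$ be the set of clusters of $\cT_l'$ contained in $U'$. Let $m$ be the number of $\cC\in\cU$ with $f(\cC)\in\cU'$. We have shown that
\begin{equation}\label{eq:m1}
m\ge\#\cU-\varepsilon q_k-2-o(q_l').
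\end{equation}

Conversely, all but at most $\varepsilon q_l'+2$ of the clusters in $\cU'$ have radius at least $Q^{-t_4}$. They have modulus at least $h'c_2a/2$. By Lemma~\ref{lem:qs}, their preimages have radius at least $Q^{-t_5}$ and modulus at least $c_3a$. By Step~1, these preimages belong to $\cT_k$. Hence
\begin{equation}\label{eq:m2}
m\ge\#\cU'-\varepsilon q_l'-2 .
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.}
Recall that $\#\cU=(\nu(U)+o(1))q_k$ and $\#\cU'=(\nu'(U')+o(1))q_l'$. Since $m\le\#\cU$, inequality \eqref{eq:m2} gives $q_l'=O(q_k)$. So \eqref{eq:m1} and \eqref{eq:m2} imply
\[
\frac{m}{\#\cU}\ge1-\frac{\varepsilon}{\nu(U)}-o(1),\qquad\frac{m}{\#\cU'}\ge1-\frac{\varepsilon}{\nu'(U')}-o(1).
\]
Choose a point in every cluster of $\cU$ and of $\cU'$, so that the points of matched clusters correspond under $f$. By \eqref{eq:equi}, for every continuous $\varphi:U'\to[-1,1]$,
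\[
\left|\frac1{\nu(U)}\int_U\varphi\circ f\,d\nu-\frac1{\nu'(U')}\int_{U'}\varphi\,d\nu'\right|\le\frac{2\varepsilon}{\nu(U)}+\frac{2\varepsilon}{\nu'(U')}.
\]
As $\varepsilon$ is arbitrary, this proves (1).

The map $f$ induces a bijection between clopen subsets of $U$ and of $U'$. So (1) and Corollary~\ref{cor:labels} give $\Z+\alpha\Z=\tau(\Z+\beta\Z)$. Then $(\tau,\tau\beta)$ and $(1,\alpha)$ are two bases of the same group, so $\beta$ is the image of $\alpha$ under an element of $GL_2(\Z)$. By Serret's theorem, the continued fractions have a common tail. This proves (2).

Finally, let $f$ be bi-Lipschitz. By (2), there is $s\in\Z$ such that $b_{j+s}=a_j$ for large $j$, and $q'_{j+s}/q_j$ stays between two positive constants. So the indices $k+s$ satisfy \eqref{eq:peak} for $\beta$, with $K$ replaced by a fixed positive multiple of $K$. In particular $\beta\in\fF$, and Step~1 holds for $\Sigma'$ with the same $a$ and $Q$. Take $\cC$ as in \eqref{eq:image}. By Proposition~\ref{prop:thin} and Lemma~\ref{lem:qs},
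\[
(h-o(1))a\le\md\cC\le\md f(\cC)+\Lambda\le(h'+o(1))a .
\]
Thus $h\le h'$. Exchanging the two spectra gives $h=h'$, that is, $\lambda=\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:local} to the whole spectra, so that $\tau=1$. We get $\lambda'=\lambda$ and $\Z+\alpha\Z=\Z+\beta\Z$, hence $\beta\in\{\alpha,1-\alpha\}$.

Conversely, for all but countably many $\theta$, the potential of $H_{\lambda,1-\alpha,\theta}$ is $\lambda$ minus that of $H_{\lambda,\alpha,-\theta}$. Conjugating by $\psi(n)\mapsto(-1)^n\psi(n)$, we see that $\Sigma_{\lambda,1-\alpha}=\lambda-\Sigma_{\lambda,\alpha}$.
\end{proof}

\section{A sequence of band coverings and their distortion}\label{sec:bands}
For $W\in SL_2(\R)$, consider the quadratic form $\omega_W(\psi)=\det(\psi,W\psi)$ on $\R^2$. Its discriminant is $(\tr W)^2-4$, and it vanishes identically only if $W=\pm I$.

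\begin{lemma}\label{lem:sign}
Let $W=A_{v_q}\cdots A_{v_1}$ with $q\ge1$. Suppose that $E\in\R$, $|\tr W(E)|\le2$ and $W(E)\neq\pm I$. Then $(\tr W)'(E)$ is non-zero and has the sign of the semi-definite form $\omega_{W(E)}$.
\end{lemma}

\begin{proof}
Let $P_i=A_{v_{i-1}}\cdots A_{v_1}$ and $e_2=(0,1)$. Since $A_v^{-1}A_v'=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, we have
\[
(\tr W)'=-\sum_{i=1}^q(P_iWP_i^{-1})_{12}=\sum_{i=1}^q\omega_W(P_i^{-1}e_2).
\]
For $q=1$, this equals $1$. For $q\ge2$, the vectors $P_1^{-1}e_2$ and $P_2^{-1}e_2$ are independent, while $\omega_W$ vanishes on at most one line.
\end{proof}

Since $M_k\ne\pm I$, it follows that $x_k'\neq0$ on $\sigma_k$. So the bands of $\sigma_k$ are disjoint. The next lemma is what allows us to treat all couplings.

\begin{lemma}\label{lem:gap}
Let $k\ge0$, let $\Gamma$ be a gap of $\sigma_k$, and put $s=y_{k,1}-\frac12x_ky_{k,0}$.
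\begin{enumerate}
\item The polynomial $x_{k+1}$ has at most one zero in $\overline\Gamma$.
\item We have $|s|=\lambda$ at the endpoints of $\Gamma$. If $\Gamma$ is bounded, then $s$ has opposite signs at the two endpoints, and $\max_\Gamma|x_k|\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E\in\overline\Gamma$, let $\xi(E)$ be the eigenvalue of $M_k$ with $|\xi|\ge1$. Its sign is constant. Since $M_k\ne\pm I$, there is a real unit eigenvector $e(E)$ for $\xi(E)$ that depends continuously on $E$. The function $\delta=\det(e,M_{k-1}e)$ never vanishes, because $e$ is not an eigenvector of $M_{k-1}$. So its sign is constant too.

We have $\omega_{M_{k+1}}(e)=\xi^{a_{k+1}}\delta$. By Lemma~\ref{lem:sign}, the derivative $x_{k+1}'$ has the same sign at all zeros of $x_{k+1}$ in $\overline\Gamma$. This proves (1).

Identity \eqref{eq:fricke} can be written as
\begin{equation}\label{eq:s}
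s^2=\lambda^2+\tfrac14(x_k^2-4)(y_{k,0}^2-4),
\end{equation}
so $|s|=\lambda$ at an endpoint. At such a point $M_k=\xi I+Y$, where $Y\psi=\gamma\det(e,\psi)e$ for some real $\gamma\ne0$. Hence
\[
\omega_{M_k}(\psi)=-\gamma\det(e,\psi)^2,\qquad s=\tr(M_{k-1}Y)=\gamma\delta .
\]
If $\Gamma$ is bounded, then $x_k'$ has opposite signs at its endpoints. By Lemma~\ref{lem:sign}, so does $\gamma$, and hence so does $s$. At a zero of $s$ in $\Gamma$, identity \eqref{eq:s} gives $\lambda^2\le x_k^2-4$.
\end{proof}

Let $\xi_n(z)$ be an eigenvalue of $M_n(z)$ of modulus at least $1$. Then $g_n=q_n^{-1}\log|\xi_n|$ is the Green function of $\C\setminus\sigma_n$ with pole at infinity, and $|\xi_n|\le1+|x_n|$. The coordinates of $p_n$ are polynomials of degree at most $2q_n$, bounded by $C_0$ on $\sigma_n$. So the Bernstein--Walsh inequality gives
\begin{equation}\label{eq:BW}
\|p_n(z)\|\le C(1+|x_n(z)|)^2\qquad\text{for all }z\in\C .
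\end{equation}
Put $r_1=(2+r)/2$, and let $D(z,\rho)$ denote the open disc with center $z$ and radius $\rho$.

\begin{lemma}\label{lem:koebe}
Let $n\ge0$, let $B$ be a band of $\sigma_n$, and let $E\in B$. Then
\begin{enumerate}
\item $|x_n'(E)|\asymp1/|B|$, $\|p_n'(E)\|\le C/|B|$ and $|B|\le C/q_n$;
\item $|x_n|\le r_1$ and $q_nL\le C$ on $D(E,c|B|)$;
\item for $l\ge n$, the polynomial $x_l$ has at most $Cq_l/q_n$ zeros in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}, the polynomial $x_n$ has no critical value in $D(0,r)$. So it has a univalent inverse branch $\phi:D(0,r)\to\C$ with $\phi([-2,2])=B$. Koebe's theorems give $|\phi'|\asymp|B|$ on $D(0,r_1)$, and show that $\phi(D(0,r_1))$ contains $D(E,c|B|)$. By \eqref{eq:BW}, the map $p_n\circ\phi$ is bounded by $C$. Cauchy's estimate then gives $\|p_n'(E)\|\le C/|B|$.

The function $g_n$ dominates the Green function of $\C\setminus[-2,2+\lambda]$. Hence $g_n(z)\ge c|B|$ at a point $z\in E+i\R$ of the above disc with $|z-E|\asymp|B|$. At the same point $q_ng_n(z)\le\log(1+r_1)$. Thus $|B|\le C/q_n$.

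For $l\ge n$, the matrix $M_l$ is a product of at most $2q_l/q_n$ factors equal to $M_n$ or $M_{n-1}$. The trace of such a product depends only on $p_n$. Any triple $p_n=(x,y,\zeta+\zeta^{-1})$ is also realized by the pair
\[
\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&\zeta\\-\zeta^{-1}&y\end{pmatrix},
\]
whose norms are bounded when the triple is bounded. Consequently,
\begin{equation}\label{eq:growth}
|x_l\circ\phi|\le\exp(Cq_l/q_n)\qquad\text{on }D(0,r).
\end{equation}
Off the real line, $L=\lim_l q_l^{-1}\log|x_l|$. So $q_nL\le C$ at the non-real points of $\phi(D(0,r))$. By the sub-mean value inequality, this also holds at the real ones.

If $x_l$ has two zeros in $B$, then $|x_l|\ge2$ at a point between them. Part (3) now follows from \eqref{eq:growth} and Jensen's inequality in $D(0,r)$.
\end{proof}

The length of a band is always a scale at which the spectrum can be seen.

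\begin{lemma}\label{lem:annulus}
There is $K_0=K_0(\lambda)\ge1$ with the following property. For every band $B$ of $\sigma_n$, $n\ge0$, and every $E\in B$, there is $E'\in\Sigma$ with
\[
|B|/K_0\le|E'-E|\le K_0|B| .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for a large number $K_0$. Let $u=q_nL$, and let $m(\rho)\ge0$ be the mean of $u$ on the circle $|z-E|=\rho$. The function $u$ is harmonic for $|B|/K_0<|z-E|<K_0|B|$. So $m$ is an affine function of $\log\rho$ in this range.

By Lemma~\ref{lem:koebe}, there are $c_0\in(0,1)$ and $C_1$, depending only on $\lambda$, with $m(c_0|B|)\le C_1$. Since $m\ge0$, the slope of $m$ is at most $C_1/\log(c_0K_0)$. If $K_0\ge c_0^{-4}$, it follows that $m(\sqrt{K_0}|B|)\le2C_1$. As $u$ is non-negative and subharmonic, Poisson's inequality gives $u\le6C_1$ on $D(E,\sqrt{K_0}|B|/2)$.

The function $\log|x_n|-u$ is subharmonic off $\Sigma$ and bounded near infinity. Since $u\ge0$ and $|x_n|\le C_0$ on $\Sigma$, the maximum principle gives $\log|x_n|\le u+\log C_0$ on $\C$. So $|x_n|\le C_0e^{6C_1}$ on the above disc. By Cauchy's estimate,
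\[
|x_n'(E)|\le\frac{2C_0e^{6C_1}}{\sqrt{K_0}\,|B|}.
\]
For large $K_0$, this contradicts Lemma~\ref{lem:koebe}.
\end{proof}

\section{Thin bands -- proof of Proposition~\ref{prop:thin}}\label{sec:thin}
Fix $k\ge0$ with $a=a_{k+1}\ge a_*$. The threshold $a_*$ depends only on $\lambda$, and it will be increased finitely many times. On a gap of $\sigma_k$, write $x_k=2\varsigma\cosh\eta$ with $\varsigma=\pm1$ and $\eta>0$. By \eqref{eq:rec} and \eqref{eq:fricke}, there are real functions $w_\pm$ such that
\begin{equation}\label{eq:w}
\varsigma^jy_{k,j}=w_+e^{j\eta}+w_-e^{-j\eta},\qquad w_+w_-=1-\frac{\sinh^2h}{\sinh^2\eta}.
\end{equation}
A band of $\sigma_{k+1}$ that is not contained in $\sigma_k$ is called a \emph{thin band} of level $k$.

\begin{lemma}\label{lem:thin}
Every thin band $T$ of level $k$ lies in a gap of $\sigma_k$. Every bounded gap contains exactly one thin band, and every unbounded gap contains at most one. Moreover,
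\[
|\eta-h|<1/a\ \text{ on }T,\qquad\dist(T,\Sigma\setminus T)\ge c\,a^{-1}e^{ha}|T| .
\]
\end{lemma}

\begin{proof}
At an endpoint of a gap we have $M_k=\varsigma I+Y$ with $Y^2=0$, so
\[
x_{k+1}=\varsigma^ax_{k-1}+a\varsigma^{a-1}s .
\]
Here $|x_{k-1}|\le C_0$ and $|s|=\lambda$. If $a\lambda>C_0+2$, then $|x_{k+1}|>2$ at all endpoints of gaps. So a thin band lies in a gap. By Lemma~\ref{lem:gap}(2), the polynomial $x_{k+1}$ changes sign across each bounded gap. Every band of $\sigma_{k+1}$ contains exactly one zero of $x_{k+1}$, so the count follows from Lemma~\ref{lem:gap}(1).

Let $T$ be a thin band in the gap $\Gamma$. By \eqref{eq:nested}, we have $T\subset\sigma_{k-1}$. So $|y_{k,0}|\le2$ and $|y_{k,a}|\le2$ on $T$. Solving \eqref{eq:w} with $j=0$ and $j=a$, we obtain
\[
|w_+w_-|=\frac{|2\varsigma^ay_{k,0}y_{k,a}\cosh a\eta-y_{k,0}^2-y_{k,a}^2|}{4\sinh^2a\eta}\le\frac1{\sinh^2(a\eta/2)}\le\frac{4}{a^2\sinh^2\eta}.
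\]
Hence $|\sinh^2\eta-\sinh^2h|\le4/a^2$. For large $a$, this gives $|\eta-h|<1/a$ on $T$.

The function $\eta$ tends to $0$ at a finite end of $\Gamma$ and to $\infty$ at an infinite end. So there are points $E^-<E^+$ of $\Gamma$, one on each side of $T$, at which $|\eta-h|=1/a$. At these points $|w_+w_-|\ge c/a$ by \eqref{eq:w}. Also $|w_\pm|\le C$, by \eqref{eq:BW} and \eqref{eq:w} with $j=0,1$. Therefore $|w_+|\ge c/a$, and for large $a$,
\[
|x_{k+1}(E^\pm)|\ge H,\qquad\text{where } H=c\,a^{-1}e^{ha}>2 .
\]

Let $\Omega$ be the component of $\{z\in\C\mid|x_{k+1}(z)|<H\}$ containing $T$. It is simply connected and symmetric about $\R$. So $\Omega\cap\R$ is an interval, contained in $(E^-,E^+)$. Let $E_0\in T$ be the only zero of $x_{k+1}$ in $\Gamma$. A critical point in $(E^-,E^+)$ maximizes $|x_{k+1}|$ between $E_0$ and a neighboring zero. That interval contains $E^-$ or $E^+$, so the critical value has modulus at least $H$.

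All critical points are real, so $\Omega$ contains none of them. Thus $x_{k+1}$ maps $\Omega$ conformally onto $D(0,H)$. By Koebe's one-quarter theorem and Lemma~\ref{lem:koebe}, the set $\Omega$ contains $D(E_0,cH|T|)$. Finally, $\Sigma\cap\Gamma\subset T$ by \eqref{eq:nested}. For large $a$, this gives the required bound on the distance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $\cT_k$ consist of the sets $\Sigma\cap T$, where $T$ is a thin band of level $k$. For large $a$, Lemma~\ref{lem:thin} gives $\dist(T,\Sigma\setminus T)>K_0|T|$. So $\Sigma\cap T$ is non-empty by Lemma~\ref{lem:annulus}. It is a proper subset of $\Sigma$, because $|T|\le C/q_{k+1}<1\le\diam\Sigma$. Hence it is a cluster. The remaining claims follow from Lemma~\ref{lem:thin} and from $\diam(\Sigma\cap T)\le|T|$.
\end{proof}

\section{Information content of bands -- proof of Propositions~\ref{prop:mean} and~\ref{prop:class}}\label{sec:info}
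For $n\ge0$ and $E\in\sigma_n$, let $B_n(E)$ be the band of $\sigma_n$ containing $E$. Put also $B_{-1}(E)=[-2,2+\lambda]$. The \emph{information content} at level $n$ is
\[
I_n(E)=-\log|B_n(E)| .
\]
Recall that $a_0=1$ and $\sigma_{-1}=\R$. For $k\ge-1$, we give the $k$-th step of renormalization the weight
\[
\vartheta_k(E)=1+3\log a_{k+1}+h\,a_{k+1}\,\chi_{\R\setminus\sigma_k}(E).
\]
The next estimate plays the role of the additive formula for the information content in \cite{BFKT}.

\begin{lemma}\label{lem:chain}
If $-1\le m<n$ and $E\in\sigma_m\cap\sigma_n$, then
\[
I_n(E)-I_m(E)\le C(n-m)+\sum_{m\le k<n}\vartheta_k(E).
\]
\end{lemma}

\begin{proof}
Let $S_j$ be the Chebyshev polynomials given by $S_{-1}=0$, $S_0=1$ and $S_{j+1}(x)=xS_j(x)-S_{j-1}(x)$. By \eqref{eq:rec}, for $j\ge1$,
\[
y_{k,j}=S_{j-1}(x_k)y_{k,1}-S_{j-2}(x_k)y_{k,0}.
\]
Let $0\le k<n$ and $a=a_{k+1}$. The vector $p_k(E)$ is bounded by Lemma~\ref{lem:bounded}. So \eqref{eq:rec} gives
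\[
\|p_{k+1}'(E)\|\le C\max_{0\le j\le a}\big(|S_j(x_k(E))|+|S_j'(x_k(E))|\big)\,\|p_k'(E)\| .
\]
If $E\in\sigma_k$, the maximum is at most $Ca^3$. If $a<a_*$, it is at most $C$. In the remaining case, $E\in\sigma_{k+1}\setminus\sigma_k$ by \eqref{eq:nested}, so $E$ lies in a thin band of level $k$. There $|\eta-h|<1/a$. Since $S_j(2\cosh\eta)=\sinh((j+1)\eta)/\sinh\eta$, the maximum is at most $Cae^{ha}$. In all cases,
\[
\|p_{k+1}'(E)\|\le Ce^{\vartheta_k(E)}\|p_k'(E)\| .
\]
We multiply these inequalities. By Lemma~\ref{lem:koebe}, we have $\|p_n'(E)\|\ge c/|B_n(E)|$, and $\|p_m'(E)\|\le C/|B_m(E)|$ if $m\ge0$. If $m=-1$, we start from $\|p_0'\|\le2$ instead.
\end{proof}

\subsection{The mean value}
A large weight occurs only on a small proportion of the bands. This leads to a bound that holds for every frequency.

\begin{lemma}\label{lem:mean}
For every $n\ge0$,
\[
\frac1{q_n}\sum_{E:\,x_n(E)=0}I_n(E)\le C\log(2q_n).
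\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $m=-1$. We have $n+1\le C\log(2q_n)$ and $a_1\cdots a_n\le q_n$. So it is enough to show, for $0\le k<n$, that $x_n$ has at most $Cq_n/a_{k+1}$ zeros outside $\sigma_k$. This is trivial if $a_{k+1}<a_*$. Otherwise, by \eqref{eq:nested}, these zeros lie in the thin bands of level $k$. There are at most $2q_k$ such bands. By Lemma~\ref{lem:koebe}(3), each contains at most $Cq_n/q_{k+1}$ zeros. It remains to use $q_{k+1}\ge a_{k+1}q_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
We have $I_k\ge-\log(4+\lambda)$. By Lemma~\ref{lem:mean} and Markov's inequality, all but at most $\varepsilon q_k/2$ of the bands of $\sigma_k$ have length at least $(2q_k)^{-C/\varepsilon}$. Discard the thin bands that lie in an unbounded gap, or in a gap adjacent to an exceptional band. There are at most $\varepsilon q_k+2$ of them.

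Let $T$ be a remaining thin band, lying in the gap $\Gamma$ between the bands $B^-$ and $B^+$. If $a_*$ is large enough, then $|x_k|>r_1$ on $T$ by Lemma~\ref{lem:thin}. Since $\Sigma\cap\Gamma\subset T$, Lemma~\ref{lem:koebe}(2) gives
\[
R(\Sigma\cap T)\ge\dist(T,\partial\Gamma)\ge c\min\{|B^-|,|B^+|\}.
\]
The factor $c$ is absorbed by increasing $C$.
\end{proof}

\subsection{The extreme values}
We now show that a cluster of large modulus forces a jump of the information content within two steps.

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $R=R(\cC)$ and $\rho=\diam\cC$. If $R\le K_0\rho$, then (a) holds with $k=0$. So assume that $R>K_0\rho$, and fix $E\in\cC$. No point $E'\in\Sigma$ satisfies $\rho<|E'-E|<R$. By Lemma~\ref{lem:annulus}, every band containing $E$ has length at most $K_0\rho$ or at least $R/K_0$.

Let $m\ge-1$ be the largest index with $E\in\sigma_m$ and $|B_m(E)|\ge R/K_0$. It exists because $|B_{-1}(E)|\ge R$ and the lengths of bands tend to zero. Put $k=m+1$. By Lemma~\ref{lem:koebe}, we have $q_{k-1}\le C/R$.

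Let $n>m$ be the next index with $E\in\sigma_n$. By \eqref{eq:nested}, we have $n\in\{k,k+1\}$. By the choice of $m$, we have $|B_n(E)|\le K_0\rho$. Hence
\begin{equation}\label{eq:jump}
\md\cC\le I_n(E)-I_m(E)+2\log K_0 .
\end{equation}
If $n=k$, or if $a_{k+1}<a_*$, then \eqref{eq:jump} and Lemma~\ref{lem:chain} give (a).

Suppose now that $n=k+1$ and $a_{k+1}\ge a_*$. Then $E\notin\sigma_k$, so $T=B_n(E)$ is a thin band of level $k$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:jump2}
\log\frac{|B_m(E)|}{|T|}\le ha_{k+1}+3\log(a_ka_{k+1})+C .
\end{equation}
Since $|T|\le K_0\rho<R$, we have $\Sigma\cap T\subset\cC$. If $\Sigma\cap T=\cC$, then (b) follows from \eqref{eq:jump} and \eqref{eq:jump2}. Otherwise $\cC$ contains a point of $\Sigma\setminus T$, and Lemma~\ref{lem:thin} gives
\[
\rho\ge c\,a_{k+1}^{-1}e^{ha_{k+1}}|T| .
\]
Together with $R\le K_0|B_m(E)|$ and \eqref{eq:jump2}, this yields $\md\cC\le4\log(a_ka_{k+1})+C$. So (a) holds.
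\end{proof}

\appendix
\section{On frequencies with isolated peaks}\label{sec:app}
The argument below uses an observation of Diamond and Vaaler \cite{DV}: two exceptionally large partial quotients rarely occur in the same range.

\begin{lemma}\label{lem:peaks}
The set $\fF$ has full Lebesgue measure and is residual in $(0,1)\setminus\mathbb Q$.
\end{lemma}

\begin{proof}
It is enough to treat a fixed integer $K\ge1$. For a given $k$, condition \eqref{eq:peak} involves finitely many partial quotients, so it is open. Any finite word followed by one very large partial quotient and then by ones satisfies it. So the set of $\alpha$ for which \eqref{eq:peak} holds for some $k$ is open and dense.

We use three classical facts, see \cite{Khi}. First, for $i\ne j$, the set where both $a_i>t$ and $a_j>t$ has measure $O(t^{-2})$. Second, almost surely $a_{k+1}>k\log k$ for infinitely many $k$. Third, almost surely $n^{-1}\log q_n$ converges to a positive constant.

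Let $t_m=2^mm^{3/4}$. The set where two of $a_1,\ldots,a_{2^m}$ exceed $t_m$ has measure $O(m^{-3/2})$. By the Borel--Cantelli lemma, almost surely at most one of them exceeds $t_m$, for all large $m$.

Take a typical $\alpha$ and a large $k$ with $a_{k+1}>k\log k$. The inequality $q_j\le q_{k+1}^K$ implies $j<2Kk$. Let $m$ be the least integer with $2^m\ge2Kk$. For large $k$ we have $t_m<(k\log k)/K$. So $a_{k+1}$ is the only one of $a_1,\ldots,a_{2^m}$ that exceeds $t_m$, and all the others are at most $a_{k+1}/K$. This is \eqref{eq:peak}.
\end{proof}

\end{document}
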